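# Sharp extension theorems for isometries of ultrametric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delhommé, Laflamme, Pouzet and Sauer proved that an isometry between finite subsets of an ultrametric space extends to the whole space as soon as it keeps each point in its orbit. We determine, in every ultrametric space, exactly which subsets can replace the finite ones. The spaces that work in every ambient space are the spherically complete spaces with no infinite equilateral subset. We then determine how far the hypothesis on orbits can be weakened to a hypothesis on closed balls. This is possible for all spaces of density less than the dominating number $\mathfrak d$, and it fails for a rigid space of cardinality $\mathfrak d$. We also solve both problems posed by those authors.

## 1. Introduction

An *embedding* is a distance-preserving map and an *isometry* is a bijective embedding. We write $A\cong B$ if $A$ and $B$ are isometric, allowing both to be empty. Throughout, $M$ is an ultrametric space, and $B[a,r]$, $B(a,r)$ and $\Sigma(a,r)$ denote the closed ball, the open ball and the sphere. The space $M$ is *homogeneous* if every isometry between finite subsets extends to an element of $\operatorname{Iso}(M)$.

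Let $F\subseteq M$. Call an embedding $\varphi:F\to M$ *admissible* if $\varphi(x)$ lies in the $\operatorname{Iso}(M)$-orbit of $x$ for every $x\in F$. Call $F$ an *extension set* of $M$ if every admissible map on $F$ extends to an element of $\operatorname{Iso}(M)$.

### Previous results

The main theorem of [DLPS, Theorem 1 and Corollary 2] says that finite sets are extension sets. Consequently $M$ is homogeneous whenever $\operatorname{Iso}(M)$ is transitive. For Polish spaces, see also Malicki [Ma].

The strongest results we know for infinite sets concern special ambient spaces.

* Compact sets are extension sets in the Polish ultrametric Urysohn spaces (Gao and Shao [GS, Corollary 6.18]) and in their non-separable "petaloid" analogues (Ishiki [I]).
* Niemiec [N] classified the ultrametric spaces in which every isometry between arbitrary subsets extends.

For comparison, in the ordinary Urysohn space Melleray [Me] showed that homogeneity for compact sets is the best possible.

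For the other direction of improvement, put $\operatorname{Spec}(x)=\{d(x,y):y\in M\}$. Following [DLPS], $M$ is *spec-homogeneous* if every isometry between finite subsets that preserves the spectra of points extends to an element of $\operatorname{Iso}(M)$. By their theorem, this means that points with the same spectrum lie in the same orbit. A necessary condition is:

> **(A)** If $\operatorname{Spec}(x)=\operatorname{Spec}(x')$ and $r\in\operatorname{Spec}(x)$, then $B[x,r]\cong B[x',r]$.

Condition (A) is sufficient for countable spaces [DLPS, Theorem 12], and Problem 2 of [DLPS] asks whether it is always sufficient. Problem 1 asks for which join-semilattices of distances transitivity implies homogeneity. We know of no earlier solution of either problem.

### New results

Balls are always considered together with a radius. The *sons* of $B[a,r]$, where $r>0$, are the open $r$-balls contained in it.

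A *nest* is a decreasing sequence of closed balls $B_n$ with radii $r_0>r_1>\cdots>0$. Its *core* is $\bigcap_nB_n$ and its *limit radius* is $\lim r_n$. A nest is a *gap of $F$* if every $B_n$ meets $F$ but the core does not. Two nests $(B_n)$, $(B'_n)$ with the same radii are *conjugate* if for each $n$ some element of $\operatorname{Iso}(M)$ maps $B_n$ onto $B'_n$.

**Theorem A.** *A subset $F$ of an ultrametric space $M$ is an extension set if and only if both of the following hold.*

* **(E1)** *For every closed ball and every infinite isometry class $\mathcal K$ of its sons, $F$ meets fewer than $|\mathcal K|$ members of $\mathcal K$.*
* **(E2)** *The core of every gap of $F$ is isometric to the core of every nest conjugate to that gap.*

For $t\ge0$, call a space *$t$-complete* if each of its nests of limit radius $t$ has nonempty core. Thus $0$-complete means complete, and spherically complete means $t$-complete for all $t$. A set is *$r$-equilateral* if its distinct points are at distance $r$.

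Call an ultrametric space *tame* if it is spherically complete and has no infinite equilateral subset. All spaces with compact closed balls are tame. So are some non-separable spaces, such as the Hahn series field $\mathbb F_2((T^{\mathbb Q}))$.

**Theorem B.** *An ultrametric space $F$ is an extension set of every ultrametric space containing it if and only if $F$ is tame.*

So "finite" in the theorem of [DLPS] can be replaced by "tame", and by no larger class of spaces. The extensions can moreover be chosen continuously and compatibly with composition (Proposition 4). For homogeneous spaces, Theorem A takes the following form.

**Theorem C.** *Let $M$ be nonempty and homogeneous, and let $s(r)$ be the number of sons of a closed $r$-ball. For $F\subseteq M$, every embedding $F\to M$ extends to an element of $\operatorname{Iso}(M)$ if and only if:*

* **(H1)** *whenever $s(r)$ is infinite, $F$ has no $r$-equilateral subset of cardinality $s(r)$;*
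* **(H2)** *for every $t\ge0$, at least one of $F$ and $M$ is $t$-complete.*

The *dominating number* $\mathfrak d$ is the least cardinality of a family in $\mathbb N^{\mathbb N}$ such that every function is bounded pointwise by some member. It satisfies $\aleph_1\le\mathfrak d\le2^{\aleph_0}$; see [B].

**Theorem D.**

1. *Every ultrametric space of density less than $\mathfrak d$ that satisfies* (A) *is spec-homogeneous. In particular this holds for all separable spaces, complete or not.*
2. *There is a complete ultrametric space of cardinality $\mathfrak d$, with rational distances, that satisfies* (A)*, in which all points have the same spectrum, and whose only self-embedding is the identity.*

Thus Problem 2 of [DLPS] has a negative answer, and the least cardinality and least density of a counterexample are both exactly $\mathfrak d$. For spaces of cardinality $\aleph_1$ the answer is positive if and only if $\mathfrak d>\aleph_1$, which is independent of ZFC.

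Theorems B and D together strengthen the conclusion and weaken the hypothesis of [DLPS, Corollary 2] for spaces of density less than $\mathfrak d$. If closed balls of equal radius in such a space are isometric, then every isometry between tame subsets extends to the whole space.

**Theorem E.** *Let $0\in V\subseteq[0,\infty)$. Condition* (A) *implies spec-homogeneity for all ultrametric spaces with distances in $V$ if and only if $V$ has no subset order-isomorphic to $\mathbb Q$.*

Problem 1 has a short solution, given in Section 6.

We use the following standard facts without comment. If $d(x,a)\ne d(y,a)$, then $d(x,y)=\max\{d(x,a),d(y,a)\}$. Every point of a ball is a centre. A point outside a ball has the same distance to all its points. Points in different sons of $B[a,r]$ are at distance $r$.

## 2. Proof of Theorem A

The case $F=\varnothing$ is trivial, so let $F\neq\varnothing$. We sort points by their distance functions to $F$, as in Katětov's treatment of one-point extensions. For $p:F\to(0,\infty)$ define the *cell*
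$$C_F(p)=\{z\in M: d(z,a)=p(a)\text{ for all }a\in F\}.$$
The nonempty cells partition $M\setminus F$.

**Lemma 1.** *An isometry $\varphi:F\to F'$ between subsets of $M$ extends to an element of $\operatorname{Iso}(M)$ if and only if $C_F(p)\cong C_{F'}(p\varphi^{-1})$ for every $p$. In that case, the union of $\varphi$ with any choice of isometries between corresponding cells is such an extension.*

*Proof.* An extension maps each cell onto the corresponding cell.

Conversely, the union $g$ described is a bijection of $M$. It preserves distances within a cell and distances to points of $F$. If $z,w$ lie in different cells, choose $a\in F$ with $d(z,a)\ne d(w,a)$. Then
$$d(gz,gw)=\max\{d(gz,\varphi a),d(gw,\varphi a)\}=\max\{d(z,a),d(w,a)\}=d(z,w).\qquad\square$$

If either $C_F(p)$ or $C_{F'}(p\varphi^{-1})$ is nonempty, the strong triangle inequality gives
$$p(b)=\max\{p(a),d(a,b)\}\quad\text{whenever }a,b\in F\text{ and }p(a)\le p(b).\tag{1}$$
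The function $p\varphi^{-1}$ then satisfies (1) on $F'$.

**Lemma 2.** *Let $p:F\to(0,\infty)$ satisfy* (1).

(a) *If $p$ attains its minimum $r$ at $a$, then $C_F(p)$ is the union of the sons of $B[a,r]$ that miss $F$.*

(b) *If $p$ has no minimum, choose $a_n\in F$ with $r_n=p(a_n)$ strictly decreasing to $\inf p$. Then $(B[a_n,r_n])_n$ is a gap of $F$ with core $C_F(p)$.*

*Proof.* (a) The union in question consists of the points $z$ with $d(z,a)=r\le d(z,b)$ for all $b\in F$. It therefore contains $C_F(p)$. Conversely, such a point satisfies $d(z,b)=\max\{r,d(a,b)\}=p(b)$ for all $b\in F$.

(b) By (1), $d(a_n,a_{n+1})=r_n$, so the balls form a nest. Its core clearly contains $C_F(p)$. Let $z$ be in the core and let $b\in F$. Choose $n$ with $r_n<p(b)$. By (1), $d(a_n,b)=p(b)>r_n\ge d(z,a_n)$, so $d(z,b)=p(b)$. Hence the core equals $C_F(p)$, which misses $F$. $\square$

**Sufficiency.** Assume (E1) and (E2), and let $\varphi$ be admissible with image $F'$. By Lemma 1 it suffices to show that $C_F(p)\cong C_{F'}(p\varphi^{-1})$ for each $p$ satisfying (1).

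Suppose $p$ has no minimum. By Lemma 2(b), the two cells are the cores of $(B[a_n,r_n])_n$ and $(B[\varphi a_n,r_n])_n$. The first nest is a gap of $F$, and the two are conjugate because $\varphi$ is admissible. So (E2) applies.

Suppose $p$ attains its minimum $r$ at $a$. Fix an isometry type, and let $\mathcal K$ and $\mathcal K'$ be the sets of sons of that type of $B[a,r]$ and $B[\varphi a,r]$. Some element of $\operatorname{Iso}(M)$ sends $a$ to $\varphi a$, so $|\mathcal K|=|\mathcal K'|$.

Let $\mathcal A\subseteq\mathcal K$ and $\mathcal A'\subseteq\mathcal K'$ consist of the sons meeting $F$ and $F'$, respectively. The rule
$$B(b,r)\longmapsto B(\varphi b,r)\qquad(b\in F\cap B[a,r])$$
is a bijection from the sons meeting $F$ to the sons meeting $F'$. It preserves isometry types by admissibility, so $|\mathcal A|=|\mathcal A'|$.

By (E1), either $\mathcal K$ is finite or $|\mathcal A|<|\mathcal K|$. In both cases $|\mathcal K\setminus\mathcal A|=|\mathcal K'\setminus\mathcal A'|$. We can therefore match the sons missing $F$ bijectively with isometric sons missing $F'$. Different sons are at distance $r$, so isometries between matched sons combine into an isometry between the unions. By Lemma 2(a), these unions are the two cells.

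**Necessity of (E1).** As in [DLPS], an isometry $u:D\to D'$ between sons of one ball extends to an element of $\operatorname{Iso}(M)$: use $u$ on $D$, use $u^{-1}$ on $D'$ if $D'\ne D$, and use the identity elsewhere.

Suppose (E1) fails for a ball $B$ and a class $\mathcal K$. Let $\mathcal A$ be the set of members of $\mathcal K$ meeting $F$. Since $|\mathcal A|=|\mathcal K|$ is infinite, there is an injection $j:\mathcal A\to\mathcal K$ that is surjective if and only if $\mathcal A\ne\mathcal K$.

For $D\in\mathcal A$, define $\varphi$ on $F\cap D$ as the restriction of an isometry $D\to j(D)$. Let $\varphi$ fix the other points of $F$. Then $\varphi$ is an embedding, and it is admissible by the first paragraph.

An extension of $\varphi$ would preserve $B$, permute $\mathcal K$, and carry $\mathcal A$ onto $j(\mathcal A)$. This is impossible, since exactly one of $\mathcal A$ and $j(\mathcal A)$ equals $\mathcal K$.

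**Necessity of (E2).** Let $F$ be an extension set, $(B_n)$ a gap of $F$, and $(B'_n)$ a conjugate nest. Choose $g_n\in\operatorname{Iso}(M)$ with $g_nB_n=B'_n$. Any isometry taking $B_m$ to $B'_m$ also takes $B_n$ to $B'_n$ for $n\le m$, because intersecting closed balls of equal radius coincide.

Put $h_0=g_0$. Let $h_{n+1}$ agree with $g_{n+1}$ on $B_n$ and with $h_n$ outside $B_n$. Inductively, both $g_{n+1}$ and $h_n$ are isometries taking $B_n$ onto $B'_n$. Hence $h_{n+1}\in\operatorname{Iso}(M)$ and $h_{n+1}B_{n+1}=B'_{n+1}$.

Each $x\in F$ lies outside some $B_n$, so $h_n(x)$ is eventually constant. Call its final value $\varphi(x)$. The map $\varphi$ is admissible and sends the nonempty set $F\cap B_n$ into $B'_n$. An extension of $\varphi$ therefore maps every $B_n$ onto $B'_n$, and so maps one core onto the other. This proves Theorem A. $\square$

## 3. Tame sets and homogeneous spaces

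Intersecting balls with $F$ shows that $F$ has a gap of limit radius $t$ in $M$ if and only if $F$ is not $t$-complete.

**Proof of Theorem B.** A tame set meets only finitely many sons of any ball and has no gaps. So it satisfies (E1) and (E2) in every $M$.

Suppose $F$ has an infinite $r$-equilateral subset. Then some ball $B=B[a,r]$ of $F$ has infinitely many sons $D_i$, $i\in I$. Choose $o_i\in D_i$. Form a space $Y$ from the $D_i$ by identifying all the $o_i$ and setting
$$d(x,y)=\max\{d(x,o_i),d(y,o_j)\}\qquad(x\in D_i,\ y\in D_j,\ i\ne j).$$
This is an ultrametric space with all distances less than $r$.

Enlarge each son $D_i$ to its own copy of $Y$. Put different copies at distance $r$, and give each $u\in F\setminus B$ distance $d(u,a)$ to all the copies. In the resulting ultrametric space, the enlarged ball has infinitely many sons, all isometric and all meeting $F$. So (E1) fails.

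Now suppose $F$ has a nest $B_n=B[a_n,r_n]$ with empty core. We use the Graev-type ultranorm on the free Boolean group (cf. [MS]). For a finite set $A\subseteq F$ of even cardinality put
$$\|A\|=\min\{r\ge0:\text{every closed $r$-ball of $F$ contains an even number of points of }A\}.$$
The condition is preserved when $r$ increases, and the minimum exists because $A$ is finite. We have $\|A\|=0$ only for $A=\varnothing$, and
$$\|A\triangle A'\|\le\max\{\|A\|,\|A'\|\},\qquad \|\{x\}\triangle\{y\}\|=d(x,y).$$

Let $M$ be the set of finite subsets of $F$ of odd cardinality, with distance $\|A\triangle A'\|$. It contains $F$ as the set of singletons. Translations by even sets act transitively on $M$ by isometries.

If $A\in M$ is within $r_n$ of $\{a_n\}$, then $|A\cap B_n|$ is odd. But a finite set misses $B_n$ for large $n$. Hence the balls $B[\{a_n\},r_n]$ of $M$ form a gap of $F$ with empty core. By transitivity this gap is conjugate to a nest of concentric balls, whose core is nonempty. So (E2) fails. $\square$

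**Proof of Theorem C.** Every embedding is admissible. All open $r$-balls are isometric, so (E1) is equivalent to (H1).

Any two nests with the same radii are conjugate. A nonempty core of limit radius $t$ is a closed $t$-ball, and all closed $t$-balls are isometric. If (H2) holds and $F$ has a gap of limit radius $t$, then $M$ is $t$-complete. All the relevant cores are then nonempty, so (E2) holds.

Suppose (H2) fails at $t$. Take a gap of $F$ with radii $r_n\downarrow t$, and a nest $(D_m)$ of $M$ with limit radius $t$ and empty core. Let $B'_n$ be the closed $r_n$-ball containing $D_m$ for all large $m$. Each $D_m$ contains some $B'_n$, so the nest $(B'_n)$ has empty core. A concentric nest with radii $r_n$ has nonempty core. Both nests are conjugate to the gap, so (E2) fails. $\square$

In particular, all isometries between subsets of $M$ extend if and only if $M$ is homogeneous and tame. This special case is the class of spaces classified in [N]. We also obtain an ultrametric counterpart of Melleray's theorem.

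**Corollary 3.** *A subset $F$ of a complete separable homogeneous ultrametric space $M$ is an extension set if and only if its closure is tame.*

*Proof.* Every $s(r)$ is countable, so (H1) says that $F$ has no infinite equilateral subset.

Let $t>0$. If some interval $(t,t+\varepsilon)$ contains no distance of $M$, then nests of limit radius $t$ are eventually constant, and $F$ is $t$-complete. Otherwise choose distances $r_n$ strictly decreasing to $t$. Each closed $r_n$-ball contains two disjoint closed $r_{n+1}$-balls. This gives $2^{\aleph_0}$ nests with pairwise disjoint open cores. By separability one of these cores is empty, so $M$ is not $t$-complete.

Since $M$ is $0$-complete, (H2) therefore says that $F$ is $t$-complete for all $t>0$. Both conditions hold for $F$ if and only if they hold for $\overline F$, because balls of positive radius are open. Finally, $\overline F$ is $0$-complete. $\square$

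**Proposition 4.** *In any ultrametric space $M$ one can assign to every extendable isometry $\varphi$ between subsets an extension $E(\varphi)\in\operatorname{Iso}(M)$ so that*
$$E(\psi\varphi)=E(\psi)E(\varphi)\quad\text{whenever }\operatorname{dom}\psi=\operatorname{ran}\varphi.$$
*For each tame $F$, this assignment is continuous on the admissible maps $F\to M$, in the topologies of pointwise convergence.*

*Proof.* Choose one representative of each isometry class of subsets of $M$. For every $C\subseteq M$, choose an isometry $\theta_C$ from $C$ onto its representative. Let $E(\varnothing)$ be the identity. For $\varphi\neq\varnothing$, define $E(\varphi)$ by Lemma 1, using $\theta_{C'}^{-1}\theta_C$ between corresponding cells $C$ and $C'$. The composition law follows by cancellation.

Let $F\neq\varnothing$ be tame. For $z\in F$, the map $\varphi\mapsto E(\varphi)z=\varphi z$ is continuous. For $z\notin F$, Lemma 2(b) shows that $p=d(z,\cdot)|_F$ attains a minimum $r$, say at $a_1$. Choose $a_1,\dots,a_k\in F$ representing the finitely many sons of $B[a_1,r]$ that meet $F$. If $d(\varphi a_i,\psi a_i)<r$ for all $i$, then $C_{\varphi F}(p\varphi^{-1})=C_{\psi F}(p\psi^{-1})$ by Lemma 2(a). Hence $E(\varphi)z=E(\psi)z$. $\square$

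Thus every continuous isometric group action on a tame subset of a homogeneous ultrametric space extends to a continuous isometric action on the whole space.

## 4. When condition (A) suffices

Assume that $M$ satisfies (A), and let $S$ be the spectrum of some point. A *pair of radius $r$* is a triple $P=(y,y',r)$ with $\operatorname{Spec}(y)=\operatorname{Spec}(y')=S$ and $r\in S\setminus\{0\}$. Put $U_P=B(y,r)$ and $U'_P=B(y',r)$. Call $P$ *good* if $U_P\cong U'_P$.

We iterate the exchange of sons used in [DLPS, Theorem 9]. For each pair $P=(y,y',t)$, fix by (A) an isometry $f=f_P:B[y,t]\to B[y',t]$. This map preserves spectra computed in $M$. Indeed, the spectrum of a point of either ball consists of its distances within that ball together with $S\cap(t,\infty)$.

If $d(fy,y')<t$, then $f$ maps $\Sigma(y,t)$ onto $\Sigma(y',t)$. Otherwise define a new pair
$$P^*=(f^{-1}y',\,fy,\,t).$$
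Its balls $U_{P^*}\subseteq\Sigma(y,t)$ and $U'_{P^*}\subseteq\Sigma(y',t)$ are sons of $B[y,t]$ and $B[y',t]$. Since $f(U_P)=U'_{P^*}$ and $f(U_{P^*})=U'_P$, we have
$$f\big(\Sigma(y,t)\setminus U_{P^*}\big)=\Sigma(y',t)\setminus U'_{P^*}.\tag{2}$$

**It suffices to prove that every pair is good.** For then, given $y,y'$ with spectrum $S$, the two cases above yield $\Sigma(y,t)\cong\Sigma(y',t)$ for all $t\in S\setminus\{0\}$. For other $t>0$ both spheres are empty. Lemma 1 with $F=\{y\}$ now gives an isometry of $M$ taking $y$ to $y'$.

The *children* of $P=(y,y',r)$ are the pairs $(y,y',t)^*$, for those $t\in S\cap(0,r)$ for which they are defined. Distinct children $Q$ have disjoint balls $U_Q\subseteq U_P$ and disjoint balls $U'_Q\subseteq U'_P$, since these lie in different spheres.

A *matching* of sets $U,U'$ consists of a partition of each and a bijection $A\mapsto A'$ between their pieces, such that
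$$d(u,v)=d(u',v')\quad\text{for all }u\in A,\ v\in B,\ u'\in A',\ v'\in B'\text{ with }A\ne B.$$
A matching into singletons is an isometry. Replacing any family of matched pieces $(A,A')$ by matchings of $A$ with $A'$ gives another matching.

**Lemma 5.** *Let $P=(y,y',r)$ be a pair and let $c\in S$ with $c<r$. There is a matching of $U_P$ with $U'_P$ that matches $U_Q$ with $U'_Q$ for every child $Q$ of radius greater than $c$, and whose other pieces are singletons.*

*Proof.* Split $U_P$ into $B[y,c]$ and the spheres $\Sigma(y,t)$, $t\in S\cap(c,r)$. Split $U'_P$ in the same way. This is a matching, because the distance between two different pieces is the larger of their radii.

Refine the first piece using an isometry $B[y,c]\to B[y',c]$ given by (A). Refine each sphere using $f_{(y,y',t)}$, except that when $Q=(y,y',t)^*$ is defined we use (2) and keep $(U_Q,U'_Q)$ as matched pieces. These two balls are at distance $t$ from all other points of their respective spheres, so the result is a matching. $\square$

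**Proof of the "if" part of Theorem E.** Let $R\subseteq S$ be the set of radii of pairs that are not good. By Lemma 5, whenever $r\in R$, $c\in S$ and $c<r$, there is $t\in R$ with $c<t<r$. Taking $c=0$ shows that $R$ has no least element. Taking $c\in R$ shows that $R$ is densely ordered. So if $R$ is nonempty, it contains a copy of $\mathbb Q$. $\square$

**Proof of Theorem D(1).** Let $P$ be a pair of radius $r_0$. If $S\cap(0,r_0)$ is empty, both its balls are singletons and $P$ is good. Otherwise fix $\varepsilon\in S\cap(0,r_0)$.

For each pair $Q$ of radius $r>\varepsilon$, choose a nondecreasing sequence
$$c(Q,0)\le c(Q,1)\le\cdots$$
in $S\cap[\varepsilon,r)$ such that every element of this set is at most some term.

A *branch* is an infinite sequence $b=(P_0,P_1,\dots)$ such that $P_0=P$, each $P_{n+1}$ is a child of $P_n$, and each $P_n$ has radius $r_n>\varepsilon$. To a branch associate the function
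$$g_b(n)=\min\{k:c(P_n,k)\ge r_{n+1}\}.$$
Call $b$ *occupied* if $\bigcap_nU_{P_n}$ or $\bigcap_nU'_{P_n}$ is nonempty.

The sets $\bigcap_nU_{P_n}$ are open, since they contain the closed $\varepsilon$-ball about each of their points. They are disjoint for different branches. The same holds on the primed side. Since $M$ has density less than $\mathfrak d$, there are fewer than $\mathfrak d$ occupied branches. Hence there is $h\in\mathbb N^{\mathbb N}$ such that
$$\text{for every occupied }b\text{ there is }n\text{ with }h(n)>g_b(n).\tag{3}$$

We now construct successively finer matchings of $U_P$ with $U'_P$. At stage $0$ take the one-piece matching and call $P$ *active*. To pass from stage $n$ to stage $n+1$, refine $(U_Q,U'_Q)$ for each active $Q$ by Lemma 5, with $c=c(Q,h(n))$. The children retained by the lemma are the active pairs at stage $n+1$. All other points are matched as singletons and remain so.

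Suppose some point of $U_P$, or of $U'_P$, lies in an active piece on its side at every stage. The corresponding pairs form an occupied branch $b$ with
$$r_{n+1}>c(P_n,h(n))\ge\varepsilon\quad\text{for all }n.$$
Then $h(n)<g_b(n)$ for all $n$, contradicting (3).

So every point on either side is eventually matched as a singleton. This defines a bijection $U_P\to U'_P$. It preserves distances, because any two points are singletons at a common stage. Thus $P$ is good. $\square$

## 5. A rigid space satisfying (A)

Fix any strictly increasing map $\iota:\mathbb Q\to(0,\infty)$. We construct a space with distance set $\{0\}\cup\iota(\mathbb Q)$. In this section, intervals and neighbourhoods are understood to be intersected with $\mathbb Q$.

### A dominating family of sequences

Partition $\mathbb Q$ into dense sets $Q_0$ and $Q_1$. Call a sequence $\sigma=(q_n)_{n\ge0}$ *alternating* if it is strictly decreasing and bounded below, with $q_n\in Q_0$ for even $n$ and $q_n\in Q_1$ for odd $n$.

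**Lemma 6.** *There is a set $\Gamma$ of at most $\mathfrak d$ alternating sequences with the following property. For every $q_0\in Q_0$ and every function $\delta:\mathbb Q^{<\omega}\to(0,\infty)$, some member of $\Gamma$ starts with $q_0$ and satisfies*
$$q_n-q_{n+1}<\delta(q_0,\dots,q_n)\quad\text{for all }n.$$

*Proof.* The set $\mathbb Q^{<\omega}$ of finite rational sequences is countable. So there is a family $\mathcal H$ of $\mathfrak d$ functions $\mathbb Q^{<\omega}\to\{1,2,\dots\}$ such that every real function on this set is bounded pointwise by a member of $\mathcal H$.

For each $H\in\mathcal H$ and $q_0\in Q_0$, choose recursively $q_{n+1}\in Q_{(n+1)\bmod2}$ with
$$0<q_n-q_{n+1}<\min\{2^{-n},\,1/H(q_0,\dots,q_n)\}.$$
Let $\Gamma$ consist of these sequences. Given $\delta$, use any $H\ge1/\delta$. $\square$

### The space

For $\sigma=(q_n)\in\Gamma$, let $w_\sigma:\mathbb Q\to\{0,1\}$ be the indicator function of $\bigcup_k(q_{2k+1},q_{2k}]$. Let $\mathcal G$ consist of all the $w_\sigma$ and the two constant functions.

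Let $X$ be the set of functions $x:\mathbb Q\to\{0,1\}$ for which there are rationals $p_0<\dots<p_k$ such that $x$ vanishes outside $(p_0,p_k]$ and agrees with some member of $\mathcal G$ on each $(p_{i-1},p_i]$. Then $|X|\le\mathfrak d$, and $X$ contains every $w_\sigma$. It has the following properties.

* **(X1)** If $x,y\in X$ and $q\in\mathbb Q$, the function equal to $x$ on $(q,\infty)$ and to $y$ on $(-\infty,q]$ belongs to $X$.
* **(X2)** For each $x\in X$ and each real $t$, the function $x$ is constant on some interval $(t-\varepsilon,t]$.
* **(X3)** If $x\in X$, $x(q)=1$, and $x$ vanishes on some interval $(q,q+\varepsilon)$, then $q\in Q_0$, with only finitely many exceptions $q$ for each $x$.

Property (X1) is immediate. Property (X2) holds for the members of $\mathcal G$ and passes to $X$. Property (X3) holds for the members of $\mathcal G$ without exceptions, so the exceptions for $x$ are among the $p_i$.

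**Lemma 7.** *For distinct $x,y\in X$, the set $\Delta(x,y)=\{q:x(q)\ne y(q)\}$ has a maximum.*

*Proof.* The set is nonempty and bounded. Let $t$ be its supremum. By (X2), it contains some interval $(t-\varepsilon,t]$. So it suffices to show that $t$ is rational.

Suppose $t$ is irrational. On a neighbourhood of $t$, each of $x$ and $y$ agrees with a member of $\mathcal G$. Such a member is either constant near $t$, or is some $w_\sigma$ with $\lim\sigma=t$. In the second case it vanishes to the left of $t$ and is nonconstant on every $(t,t+\eta)$.

Since $x$ and $y$ agree to the right of $t$, the same case applies to both. In either case they also agree immediately to the left of $t$, a contradiction. $\square$

For $x\neq y$ define
$$d(x,y)=\iota(\max\Delta(x,y)).$$
This is an ultrametric, since $\Delta(x,z)\subseteq\Delta(x,y)\cup\Delta(y,z)$.

The ball $B[x,\iota(q)]$ consists of the members of $X$ agreeing with $x$ on $(q,\infty)$. By (X1), replacing this common part by that of $x'$ is an isometry $B[x,\iota(q)]\to B[x',\iota(q)]$. Also by (X1), each such ball contains functions with either value at $q$. Hence every point has spectrum $\{0\}\cup\iota(\mathbb Q)$, and $X$ satisfies (A).

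### Rigidity

**Lemma 8.** *Every embedding $f:X\to X$ is the identity.*

*Proof.* Suppose $f(x)(q)\ne x(q)$ for some $x$ and $q$. Replacing $x$ by a point at distance $\iota(q)$ from it reverses both values. So we may assume $x(q)=1$ and $f(x)(q)=0$. By (X2) there is $q_0\in Q_0$ with
$$x(q_0)=1,\qquad f(x)(q_0)=0.$$

For each finite strictly decreasing rational sequence $s=(q_0,\dots,q_n)$ starting with this $q_0$, choose a point $x_s\in X$, recursively, so that
$$x_{(q_0)}=x,\qquad d\big(x_{(q_0,\dots,q_n)},\,x_{(q_0,\dots,q_{n+1})}\big)=\iota(q_{n+1}).$$
By (X2), choose $\delta(s)>0$ such that both $x_s$ and $f(x_s)$ are constant on $(q_n-\delta(s),q_n]$. Set $\delta=1$ on all other finite sequences.

Take $\sigma=(q_n)\in\Gamma$ as in Lemma 6. Write $x_n=x_{(q_0,\dots,q_n)}$ and $y_n=f(x_n)$. Both functions are constant on $[q_{n+1},q_n]$, and
$$d(x_n,x_{n+1})=d(y_n,y_{n+1})=\iota(q_{n+1}).$$
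So, in either sequence, passing from index $n$ to $n+1$ keeps all values above $q_{n+1}$ and reverses the value at $q_{n+1}$. By induction,
$$x_n=w_\sigma\quad\text{and}\quad y_n=1-w_\sigma\qquad\text{on }(q_{n+1},q_0].\tag{4}$$

By (X1), there is $z\in X$ equal to $x$ on $(q_0,\infty)$ and to $w_\sigma$ on $(-\infty,q_0]$. By (4), $d(z,x_n)\le\iota(q_{n+1})$ for every $n$. Hence $d(f(z),y_n)\le\iota(q_{n+1})$ for every $n$, and (4) gives
$$f(z)=1-w_\sigma\qquad\text{on }(\lim\sigma,\,q_0].$$
For every odd $n$, therefore, $f(z)$ equals $1$ at $q_n\in Q_1$ and vanishes on $(q_n,q_{n-1}]$. This contradicts (X3). $\square$

**Proof of Theorem D(2) and the "only if" part of Theorem E.** The space $X$ satisfies (A), and all its points have the same spectrum. By Lemma 8 it is not spec-homogeneous. By Theorem D(1) its density is at least $\mathfrak d$, so its density and cardinality both equal $\mathfrak d$.

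If $\iota$ takes values in $\mathbb Q\cap(1,2)$, then $X$ has rational distances and is uniformly discrete, hence complete. This proves Theorem D(2).

If $V$ contains a copy of $\mathbb Q$, choose $\iota$ with values in $V\setminus\{0\}$. This completes the proof of Theorem E. $\square$

## 6. Distances in a semilattice

Let $V$ be a join-semilattice with least element $0$. A *$V$-ultrametric* is a symmetric $V$-valued function, vanishing exactly on the diagonal, with $d(x,z)\le d(x,y)\vee d(y,z)$. The following answers Problem 1 of [DLPS].

**Proposition 9.** *Every $V$-ultrametric space with a transitive isometry group is homogeneous if and only if $V$ is linearly ordered.*

*Proof.* Suppose $V$ is linearly ordered. On a finite nonempty set $F$, every function $p$ has a minimum. Lemma 1, Lemma 2(a) and the counting of sons in Theorem A use only the linear order of the distances. So they show that finite sets are extension sets.

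Suppose instead that $a,b\in V$ are incomparable. On $\mathbb Z/6\mathbb Z$ put $d(i,i+1)=a$ for even $i$ and $d(i,i+1)=b$ for odd $i$. Give all other pairs of distinct points distance $a\vee b$. For distinct $x,y,z$ we have $d(x,y)\vee d(y,z)=a\vee b$, so this is a $V$-ultrametric.

The isometries $i\mapsto i+2$ and $i\mapsto1-i$ generate a transitive group. Each point has exactly one neighbour at distance $a$ and one at distance $b$, so an isometry fixing $0$ is the identity. Thus the partial isometry $0\mapsto0$, $2\mapsto3$ does not extend. $\square$

This example also corrects the remark after Problem 1 in [DLPS], which states that the answer is positive for the four-element Boolean algebra.
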